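# A short proof of mixed Schur–Weyl duality for the quantum queer superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart, Guay, Jung, Kang and Wilcox proved that the quantum walled Brauer–Clifford superalgebra maps onto the centralizer of $U_q(\mathfrak q(n))$ on $V^{\otimes r}\otimes (V^*)^{\otimes s}$, and that this map is an isomorphism for $n\ge r+s$. We give a short, self-contained proof. It uses no diagram algebra or diagram category, no basis theorem, and no earlier Schur–Weyl duality.

## 1. Introduction

### The theorem

Let $K=\mathbb C(q)$ and $\xi=q-q^{-1}$. We write $[x]$ for the parity of a homogeneous element. Tensor products of maps obey the usual sign rule, and $[x,y]$ is the supercommutator.

Let $V$ have basis $v_i$ ($i=\pm1,\dots,\pm n$), where $v_i$ has parity $[i]=0$ for $i>0$ and $[i]=1$ for $i<0$. Let $\omega_i$ be the dual basis, $E_{ij}$ the matrix units, and $P=\sum_{i,j}(-1)^{[j]}E_{ij}\otimes E_{ji}$ the graded flip. Put $q_i=q$ for $i>0$ and $q_i=q^{-1}$ for $i<0$. Define

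$$\Phi=\sum_i(-1)^{[i]}E_{i,-i},\qquad F_{ij}=E_{ij}+E_{-i,-j},\qquad S=1+\sum_{i\le j}z_{ij}\,F_{ji}\otimes E_{ij},\tag{1}$$

where $z_{ii}=q_i-1$, and $z_{ij}=(-1)^{[i]}\xi$ for $i<j$. This $S$ is Olshanski's solution [Ol] of the Yang–Baxter equation $S^{12}S^{13}S^{23}=S^{23}S^{13}S^{12}$.

The Hopf superalgebra $\mathfrak U=U_q(\mathfrak q(n))$ of [Ol] is generated by the entries of a matrix $U=\sum_{i\le j}u_{ij}\otimes E_{ij}$, with relations $u_{ii}u_{-i,-i}=1$ and $U^{12}U^{13}S^{23}=S^{23}U^{13}U^{12}$. Its coproduct, counit and antipode send $U$ to $U^{13}U^{23}$, $1$ and $U^{-1}$. It acts on $V$ by $U\mapsto S$, and hence on
$$M=V^{\otimes r}\otimes (V^*)^{\otimes s}.$$
The supercommutant of this action is denoted by $\operatorname{End}_{\mathfrak U}(M)$.

The superalgebra $B=\mathsf{BC}_{r,s}(q)$ has even generators $t_1,\dots,t_{r-1},t_1^*,\dots,t_{s-1}^*,e$ and odd generators $c_1,\dots,c_r,c_1^*,\dots,c_s^*$. The generator $e$ is absent if $rs=0$. The relations [BGJKW, Definition 3.4] are the following, imposed whenever the generators involved exist.

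* **(B1)** The $t_i$ satisfy the braid relations and $t_i^2=\xi t_i+1$. Distinct $c_i$ anticommute, and $c_i^2=-1$. Also $t_ic_i=c_{i+1}t_i$, and $t_ic_j=c_jt_i$ for $j\ne i,i+1$.
* **(B2)** The starred generators satisfy the same relations, except that $(c_i^*)^2=1$. They supercommute with all $t_i$ and $c_i$.
* **(B3)** $e$ commutes with every generator other than $t_{r-1},c_r,t_1^*,c_1^*$.
* **(B4)** $e^2=ec_re=0$ and $et_{r-1}e=et_1^*e=e$.
* **(B5)** $ec_r=ec_1^*$ and $c_re=c_1^*e$.
* **(B6)** $egeg=gege$, where $g=t_{r-1}^{-1}t_1^*$.

Let ${}^{\mathsf T}$ be the supertranspose, $x^{\mathsf T}\omega=(-1)^{[x][\omega]}\omega\circ x$, applied in each tensor factor. Define $\cap:K\to V\otimes V^*$ and $\cup:V\otimes V^*\to K$ by
$$\cap(1)=\sum_i v_i\otimes\omega_i,\qquad \cup(v_i\otimes\omega_j)=\delta_{ij}\tau_i,\qquad \tau_i=(-1)^{[i]}q^{2|i|-2n-1},$$
where $|i|$ is the absolute value.

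**Theorem** ([BGJKW, Theorems 3.16 and 3.28]). *Let $n\ge1$ and $r,s\ge0$. Let the generators of $B$ act on $M$ as follows:*

* *$t_i$ by $PS$ in the factors $i,i+1$, and $c_i$ by $\Phi$ in the factor $i$;*
* *$t_j^*$ by $P^{\mathsf T}S^{\mathsf T}$ in the factors $r+j,r+j+1$, and $c_j^*$ by $\Phi^{\mathsf T}$ in the factor $r+j$;*
* *$e$ by $\cap\cup$ in the factors $r,r+1$.*

*This defines a surjective homomorphism $\rho:B\to\operatorname{End}_{\mathfrak U}(M)$. If $n\ge r+s$, then $\rho$ is an isomorphism.*

### Earlier proofs

The case $s=0$ is due to Olshanski [Ol], and its classical analogue to Sergeev [Se]. Jung and Kang [JK] proved the classical mixed case. I know of three proofs of the theorem itself.

1. The original proof [BGJKW] constructs the action by several pages of matrix calculations. It obtains a basis of $B$ by adapting the normal form argument of [JK], identifies the classical limit of $B$, and lifts the duality of [JK] by Nakayama's lemma. In turn, [JK] rests on Sergeev duality and a calculus of signed diagrams.
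2. Brown, Davidson and Kujawa [BDK] use a category of quantum webs, and obtain the sharp range $r+s<(n+1)(n+2)/2$ for injectivity. Their identification of $B$ with a web algebra (Theorem 8.4.3) takes $\dim B$ from [BGJKW].
3. Savage [Sa] gives the simplest earlier argument I know. Cups and caps in the quantum isomeric supercategory reduce the statement to Olshanski's duality. This route requires the category, its basis theorem, a functor to $\mathfrak U$-modules, and the identification of $B$ with an endomorphism algebra in the category.

### What is new

The contribution is the proof, which has three independent parts.

* **The action (§2).** We view $M$ as $\operatorname{Hom}(V^{\otimes s},V^{\otimes r})$. The generators become left multiplications, right multiplications and a partial trace. One telescoping sum and the braid relation then replace the matrix calculations involving $V^*$.
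* **The size of $B$ (§3).** We prove $\dim B\le 2^{r+s}(r+s)!$ directly from the presentation, using a coset decomposition and Vandermonde's identity. This inequality replaces the normal forms and basis theorems.
* **The centralizer (§4).** At $q=1$ we work only with concrete operators, and find the centralizer from Maschke's theorem. No abstract classical algebra or integral form of $B$ is needed.

A comparison of ranks (§5) finishes the proof. The centralizer theorems of Sergeev, Olshanski and Jung–Kang are not assumed.

Several ingredients are known, and are reproved here. Lemma 2(b) is a standard property of quantum traces; see [GPS, §2]. Elements like the $e_a$ of §3 are used for quantum walled Brauer algebras in [KM, RS], and (11) is [BGJKW, Remark 3.8]. Lemma 6 is Sergeev's theorem, with the usual argument going back to Schur. Partial transposition is used in [JK], and specialization at $q=1$ in [BGJKW].

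From [Ol] we take only the Yang–Baxter equation and the Hopf structure, which are needed to state the theorem. Otherwise we use Maschke's theorem, the double commutant theorem, and the standard spanning set of a Hecke algebra.

## 2. The action

### Tensor powers of $V$

Put $T=PS$ and $v_{a,b}=v_a\otimes v_b$. By (1),

$$Tv_{a,b}=(-1)^{[a][b]}q_b^{\delta_{|a|,|b|}}\,v_{b,a}+\xi\,\delta_{a<b}\,v_{a,b}+\xi\,(-1)^{[b]}\delta_{a+b>0}\,v_{-a,-b}.\tag{2}$$

On a tensor power of $V$, write $x^{(i)}$ for $x\in\operatorname{End}V$ acting in the factor $i$. Put $\Phi_i=\Phi^{(i)}$, and write $T_i$ for $T$ acting in the factors $i,i+1$.

Let $Q$ be the complex span of the $F_{ij}$. These matrices supercommute with $\Phi$, and a matrix supercommuting with $\Phi$ is determined by its values on $v_1,\dots,v_n$. Since $\dim Q=2n^2$, the space $Q$ is the full supercommutant of $\Phi$ over $\mathbb C$. In particular, it is an associative algebra.

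**Lemma 1** (Olshanski). *The operators $T_i$ and $\Phi_i$ on $V^{\otimes m}$ are $\mathfrak U$-linear and satisfy (B1).*

*Proof.* The matrix $U$ acts on $V^{\otimes m}$ as $\mathbf S_m=S^{1,m+1}\cdots S^{m,m+1}$. The Yang–Baxter equation gives the braid relations, and says that $T^{12}$ commutes with $S^{13}S^{23}$. By (1), $S$ commutes with $\Phi\otimes1$. These facts give $\mathfrak U$-linearity and $T\Phi_1=\Phi_2T$. Since $\Phi^2=-1$, only the relation $T^2=\xi T+1$ remains.

On the span of the $v_{a,b}$ with $|a|\ne|b|$, write the three terms of (2) as $T=P+\xi Y+\xi Z$. The relation follows from
$$P^2=1,\quad Y^2=Y,\quad Z^2=0,\quad PY+YP=P,\quad YZ+ZY=Z,\quad PZ+ZP=0.$$
On each plane $\langle v_{a,a},v_{-a,-a}\rangle$ and $\langle v_{a,-a},v_{-a,a}\rangle$, the operator $T$ has trace $\xi$ and determinant $-1$, so the relation holds there too. ∎

### The partial trace

Let $Dv_i=q^{2|i|-2n-1}v_i$, and put $\tau(x)=\operatorname{str}(Dx)$ for $x\in\operatorname{End}V$. Under $V\otimes V^*=\operatorname{End}V$ we have $\cap(1)=1$ and $\cup=\tau$. For superspaces $W,W'$ define
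$$\operatorname{tr}:\operatorname{Hom}(W\otimes V,W'\otimes V)\to\operatorname{Hom}(W,W'),\qquad f\otimes x\mapsto\tau(x)f .$$
Since $\tau$ is even,

$$\operatorname{tr}\big((a\otimes1)f(b\otimes1)\big)=a\operatorname{tr}(f)\,b.\tag{3}$$

**Lemma 2.**

*(a) $\tau(1)=\tau(\Phi)=0$ and $\operatorname{tr}T=1$.*

*(b) $\operatorname{tr}\big(T^{\epsilon}(x\otimes1)T^{-\epsilon}\big)=\tau(x)1$ for all $x\in\operatorname{End}V$ and $\epsilon=\pm1$.*

*Proof.* (a) We have $\tau(1)=0$ because $\tau_{-b}=-\tau_b$, and $\tau(\Phi)=0$ because $\Phi$ is odd. By (2), $\operatorname{tr}T$ is diagonal, with $a$-th entry
$$(-1)^{[a]}q_a\tau_a+\xi\sum_{b>a}\tau_b.$$
Put $l=a+1$ if $a>0$, and $l=-a$ if $a<0$. After cancelling opposite terms, the entry is
$$q^{2l-2-2n}+\sum_{b=l}^n\big(q^{2b-2n}-q^{2b-2-2n}\big)=1.$$

(b) Write $T=\sum E_{ij}\otimes x_{ij}$. The $x_{ij}$ form a basis of $\operatorname{End}V$, because at $q=1$ they become $\pm E_{ji}$. By (a), $\tau(x_{ij})=\delta_{ij}$. Apply $\operatorname{tr}$ to the braid relation $T_2^{\epsilon}T_1T_2^{-\epsilon}=T_1^{-\epsilon}T_2T_1^{\epsilon}$. By (3) and (a), the result is
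$$\sum_{i,j}E_{ij}\otimes\operatorname{tr}\big(T^{\epsilon}(x_{ij}\otimes1)T^{-\epsilon}\big)=1\otimes1 .$$
So (b) holds for every $x_{ij}$. ∎

### Mixed tensors as linear maps

Identify $M$ with $\operatorname{Hom}(V^{\otimes s},V^{\otimes r})$ by nested evaluation:
$$(v\otimes\eta_1\otimes\dots\otimes\eta_s)(w_s\otimes\dots\otimes w_1)=\eta_1(w_1)\cdots\eta_s(w_s)\,v .$$
Evaluation $V^*\otimes V\to K$ is a module map for any Hopf superalgebra. Hence the action on $M$ becomes the usual action on a Hom space, which in matrix form reads

$$\sum_{i\le j}(-1)^{[f][u_{ij}]}(u_{ij}\cdot f)\otimes E_{ij}=\mathbf S_r\,(f\otimes1)\,\mathbf S_s^{-1}.\tag{4}$$

For $a\in\operatorname{End}V^{\otimes r}$ and $b\in\operatorname{End}V^{\otimes s}$, put
$$L_af=af,\qquad R_bf=(-1)^{[b][f]}fb.$$
Then $L_a$ and $R_b$ supercommute, $L_aL_{a'}=L_{aa'}$, and $R_bR_{b'}=(-1)^{[b][b']}R_{b'b}$.

The operator $x^{\mathsf T}$ in the $j$-th dual factor becomes $R_{x^{(s+1-j)}}$. As the order of the factors is reversed, $P^{\mathsf T}S^{\mathsf T}=(SP)^{\mathsf T}$ becomes right multiplication by $P(SP)P=T$. Thus the operators in the theorem are

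$$t_i=L_{T_i},\quad c_i=L_{\Phi_i},\quad t_j^*=R_{T_{s-j}},\quad c_j^*=R_{\Phi_{s+1-j}},\quad e(f)=\operatorname{tr}(f)\otimes1.\tag{5}$$

**Proposition 3.** *The operators (5) are $\mathfrak U$-linear and satisfy (B1)–(B6).*

*Proof.* Lemma 1 gives (B1), (B2), and the $\mathfrak U$-linearity of all the operators except $e$. By (4) with $r=s=1$, the map $\cap$ is $\mathfrak U$-linear. So is $\cup=\tau$, because $S=PT$ and Lemma 2(b) give
$$(\tau\otimes\mathrm{id})\big(S(x\otimes1)S^{-1}\big)=\operatorname{tr}\big(T(x\otimes1)T^{-1}\big)=\tau(x)1.$$
Hence $e$ is $\mathfrak U$-linear.

Relation (B3) follows from (3), and (B4) follows from (3) and Lemma 2(a).

For (B5) and (B6), put $\pi_p(f)=\operatorname{tr}^p(f)\otimes1^{\otimes p}$. Suppose that $y\in\operatorname{End}V^{\otimes p}$ commutes with $D^{\otimes p}$. Then

$$\pi_pL_{1\otimes y}=\pi_pR_{1\otimes y},\qquad L_{1\otimes y}\pi_p=R_{1\otimes y}\pi_p.\tag{6}$$

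The first identity is the cyclicity of the supertrace, and the second is the sign rule. Taking $p=1$ and $y=\Phi$ gives (B5).

The operator $g$ is $f\mapsto(1\otimes T^{-1})f(1\otimes T)$, so Lemma 2(b) gives $ege=\pi_2$. By (2), $T$ commutes with $D\otimes D$. Taking $p=2$ and $y=T$ in (6) gives $\pi_2g=\pi_2=g\pi_2$, which proves (B6). ∎

## 3. An upper bound for $\dim B$

This section uses only the presentation of $B$. A product of subspaces means the span of the products.

Number the generators outwards from the wall between the unstarred and starred ones:
$$h_i=t_{r-i}^{-1},\qquad d_i=c_{r+1-i},\qquad h_i^*=t_i^*,\qquad d_i^*=c_i^*.$$
Let $H$ be the subalgebra generated by the $h_i$ and $d_i$. Let $H_{\le a}$ be generated by the $h_i$ with $i<a$ and the $d_i$ with $i\le a$. Let $H_{>a}$ be generated by the $h_i$ and $d_i$ with $i>a$. Define $H^*$, $H^*_{\le a}$ and $H^*_{>a}$ likewise. Since $H$ and $H^*$ supercommute, $A=HH^*$ is a subalgebra.

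The following facts, up to (10), hold equally for $H^*$, with $s$ in place of $r$.

The $h_i$ satisfy the braid relations, $h_i-h_i^{-1}$ is a scalar, and $h_id_i=d_{i+1}h_i$. So the algebra $C$ generated by the $d_i$ satisfies $h_iC+C=Ch_i+C$. Therefore $H=\sum_w h_wC=\sum_w Ch_w$, where $h_w$ ($w\in\mathfrak S_r$) are the standard elements spanning the Hecke algebra. In particular,

$$\dim H\le2^r\,r!.\tag{7}$$

Letting $x$ run over the $\binom ra$ shortest representatives of $\mathfrak S_r/(\mathfrak S_a\times\mathfrak S_{r-a})$, we also get

$$H=\sum_xh_x\,H_{\le a}H_{>a}=\sum_xH_{>a}H_{\le a}\,h_{x^{-1}}.\tag{8}$$

The case $a=1$ says that $H$ is generated, as a right $H_{>1}$-module, by the elements
$$h_{i-1}\cdots h_1\,d_1^{\epsilon}=d_i^{\epsilon}\,h_{i-1}\cdots h_1\qquad(1\le i\le r,\ \epsilon=0,1).$$
Separating $i\le a$ from $i>a$ gives, for $1\le a\le r$,

$$H=\big(H_{\le a}+H_{>a}\,h_a\cdots h_1\big)H_{>1},\tag{9}$$

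where the second summand is absent if $a=r$.

By (B3), $e$ commutes with $H_{>1}$. By (B4) and (B5), $eH_{\le1}e=0$ and $eh_1^{\pm1}e=e$. So (9) with $a=1$ gives

$$eHe\subseteq eH.\tag{10}$$

Now put $m=\min(r,s)$ and $g_i=h_ih_i^*$ for $1\le i<m$. The $g_i$ satisfy the braid relations, and $g_1=g$. Multiplying (B6) on the left by $eh_1^{-1}$ gives $eg_1eg_1=eg_1e$. Thus

$$eg_1eg_1=eg_1e=g_1eg_1e.\tag{11}$$

Define $e_0,\dots,e_m$ by
$$e_0=1,\qquad e_{a+1}=e_a\,g_a\cdots g_1\,e,$$
so that $e_1=e$ and $e_2=eg_1e$. Since $e_a$ is a word in $e,g_1,\dots,g_{a-1}$, it commutes with $H_{>a}$ and $H^*_{>a}$.

**Lemma 4.** *For $0\le a\le m$, we have $e_aH_{\le a}=e_aH^*_{\le a}$ and $H_{\le a}e_a=H^*_{\le a}e_a$.*

*Proof.* The case $a=0$ is trivial, so let $a\ge1$. We first show by induction on $a$ that $e_ag_i=e_a$ for $1\le i<a$. For $i=1$ this follows from (11), because $e_a\in B\,eg_1e$ when $a\ge2$. For $i\ge2$ it follows from the induction hypothesis and
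$$(g_{a-1}\cdots g_1e)\,g_i=g_{i-1}\,(g_{a-1}\cdots g_1e).$$

Hence $e_ah_i=e_a(h_i^*)^{-1}$ for $i<a$. Also $e_ad_1=e_ad_1^*$ by (B5). The elements $d_1$ and $h_i$ ($i<a$) generate $H_{\le a}$, and the elements $d_1^*$ and $(h_i^*)^{-1}$ ($i<a$) generate $H^*_{\le a}$. These two algebras supercommute, so a word standing to the right of $e_a$ can be converted from one to the other letter by letter. This proves the first equality.

The second follows by the same argument read from right to left, once we know that $e_{a+1}=e\,g_1\cdots g_a\,e_a$. This holds by induction, since $e_{a-1}$ commutes with $g_a$:
$$e_{a+1}=(eg_1\cdots g_{a-1}e_{a-1})\,g_a\,(g_{a-1}\cdots g_1e)=eg_1\cdots g_a\,e_a.\qquad∎$$

**Proposition 5.** *We have $B=\sum_{a=0}^mAe_aA$ and $\dim B\le2^{r+s}(r+s)!$.*

*Proof.* The sum contains $1$ and is stable under right multiplication by $A$. To see that it equals $B$, it suffices to show that it contains each $e_aAe$. This is clear for $a=0$. For $a\ge1$, (9) and its starred version give
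$$e_aAe\subseteq e_a\big(H_{\le a}+H_{>a}h_a\cdots h_1\big)\big(H^*_{\le a}+H^*_{>a}h^*_a\cdots h^*_1\big)eA.$$
Expand the product.

* By Lemma 4, a term containing $H_{\le a}$ or $H^*_{\le a}$ lies in $e_aH^*eA$ or $e_aHeA$. Since $e_a$ ends with $e$, it lies in $e_aA$ by (10).
* The remaining term occurs only if $a<m$. It lies in $Ae_ag_a\cdots g_1eA=Ae_{a+1}A$.

This proves the first claim. Next, (8) and Lemma 4 give
$$Ae_a\subseteq\sum_yh_y^*\,He_aH^*,\qquad e_aA\subseteq\sum_xHe_aH^*\,h_x',$$
where $h'_x=h_{x^{-1}}$, and there are $\binom sa$ indices $y$ and $\binom ra$ indices $x$. Hence
$$Ae_aA=\sum_{x,y}h_y^*\,He_aH^*\,h'_x.$$
By (7) and Vandermonde's identity,
$$\dim B\le 2^rr!\cdot2^ss!\sum_{a=0}^m\binom ra\binom sa=2^{r+s}(r+s)!.\qquad∎$$

## 4. The operators at $q=1$

In this section the ground field is $\mathbb C$. Put $k=r+s$, $\bar V=\mathbb C^{n|n}$ and $\bar M=\operatorname{Hom}(\bar V^{\otimes s},\bar V^{\otimes r})$. At $q=1$ we have $T=P$ and $\tau=\operatorname{str}$. For $x\in Q$, write $\hat x=\sum_ix^{(i)}$ on any tensor power of $\bar V$.

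The group $\mathfrak S_k$ acts on $\bar V^{\otimes k}$ by graded permutations. The operators
$$\pm\,\Phi_1^{\epsilon_1}\cdots\Phi_k^{\epsilon_k}\,\sigma\qquad(\epsilon_i\in\{0,1\},\ \sigma\in\mathfrak S_k)$$
form a finite group. Let $G$ be its linear span. If $n\ge k$, different choices of $(\epsilon_1,\dots,\epsilon_k,\sigma)$ send $v_1\otimes\dots\otimes v_k$ to different basis vectors, up to sign. So

$$\dim G=2^kk!\qquad\text{if }n\ge k.\tag{12}$$

**Lemma 6** (Sergeev). *For every $n$, the supercommutant of $\{\hat x:x\in Q\}$ on $\bar V^{\otimes k}$ is $G$.*

*Proof.* For a graded space $X$ of operators, write $X^\circ$ for its supercommutant and $X'$ for its ordinary commutant. Let $\gamma$ be the parity operator, and put $\widetilde X=X_{\rm even}+\gamma X_{\rm odd}$. Homogeneous operators $x,y$ supercommute exactly when $\gamma^{[x]}x$ commutes with $y$. Thus $X^\circ=(\widetilde X)'=\widetilde{X'}$, and so $X^{\circ\circ}=X''$. By Maschke's theorem and the double commutant theorem, $G^{\circ\circ}=G$.

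It remains to show that the $\hat x$ generate the unital algebra $G^\circ=(Q^{\otimes k})^{\mathfrak S_k}$. For homogeneous $x_i\in Q$, put
$$\mu(x_1,\dots,x_p)=\sum_{i_1,\dots,i_p\ \text{distinct}}x_1^{(i_1)}\cdots x_p^{(i_p)}.$$
Those with $p=k$ span $G^\circ$, by averaging. Moreover,
$$\mu(x_1,\dots,x_p)\,\hat y=\mu(x_1,\dots,x_p,y)+\sum_j\pm\,\mu(x_1,\dots,x_jy,\dots,x_p).$$
By induction on $p$, all of them lie in the algebra generated by the $\hat x$. ∎

Let $\bar B\subseteq\operatorname{End}\bar M$ be the algebra generated by the values at $q=1$ of the operators (5). Let $\bar Z\subseteq\operatorname{End}\bar M$ be the supercommutant of the operators $L_{\hat x}-R_{\hat x}$ for $x\in Q$.

**Proposition 7.** *We have $\dim\bar Z=\dim G$ and $\bar Z\subseteq\bar B$.*

*Proof.* Partial transposition is the even linear bijection
$$\theta:\operatorname{End}\bar V^{\otimes k}=\operatorname{End}\bar V^{\otimes r}\otimes\operatorname{End}\bar V^{\otimes s}\to\operatorname{End}\bar M,\qquad a\otimes b\mapsto L_aR_b.$$
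Abbreviate $a\otimes1$ to $a$ and $1\otimes b$ to $b$. For homogeneous $y$,

$$\begin{aligned}\theta(ay)&=L_a\theta(y),&\qquad\theta(by)&=(-1)^{[b][y]}\theta(y)R_b,\\ \theta(ya)&=\theta(y)L_a,&\theta(yb)&=(-1)^{[b][y]}R_b\theta(y).\end{aligned}\tag{13}$$

Hence $\theta([\hat x,y])=[L_{\hat x}-R_{\hat x},\theta(y)]$. By Lemma 6, $\bar Z=\theta(G)$.

It remains to show that $N=\theta^{-1}(\bar B)$ contains $G$. The space $N$ contains $1$. By (13), it is stable under left and right multiplication by the $\Phi_i$ and by $\mathfrak S_r\times\mathfrak S_s$. So it suffices to show that $N$ contains every permutation, and we may assume $r,s\ge1$.

For $x\in\operatorname{End}\bar V$ we have $\sum_{i,j}(-1)^{[j]}E_{ij}xE_{ji}=\operatorname{str}(x)1$, and every term vanishes if $x$ is odd. Thus $\theta$ sends the transposition $(r\ k)$ to the value of $e$ at $q=1$. By conjugation, $N$ contains every transposition $(i\ j)$ with $i\le r<j$.

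By (13), $\theta(yy')=\theta(y)\theta(y')$ when $y$ and $y'$ act on disjoint sets of factors. So $N$ contains all products of disjoint transpositions of this kind.

Finally, let $\sigma\in\mathfrak S_k$ and $J=\{1,\dots,r\}$. Pair the elements of $J\setminus\sigma J$ with those of $\sigma J\setminus J$, and let $w\in N$ be the product of the resulting transpositions. Then $\sigma\in w(\mathfrak S_r\times\mathfrak S_s)\subseteq N$. ∎

## 5. Proof of the theorem

By Proposition 3, $\rho$ is well defined and $\rho(B)\subseteq\operatorname{End}_{\mathfrak U}(M)$. We use the following fact twice: if a matrix over $K$ is regular at $q=1$, then its rank is at least the rank of its value at $q=1$.

First, the operators (5) have Laurent polynomial entries. Words in them span $\rho(B)$, and the values of these words span $\bar B$. Hence
$$\dim_{\mathbb C}\bar B\le\dim_K\rho(B).$$

Second, each $z_{ij}$ has a simple zero at $q=1$. So (1) gives
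$$\mathbf S_p^{\pm1}\equiv1\pm\sum_{i\le j}z_{ij}\,\hat F_{ji}\otimes E_{ij}\pmod{(q-1)^2}$$
for every $p$. By (4), the element $(u_{ij}-\delta_{ij})/z_{ij}$ therefore acts on $M$ by a matrix that is regular at $q=1$, with value $L_{\hat F_{ji}}-R_{\hat F_{ji}}$. The $F_{ji}$ with $i\le j$ span $Q$, because $F_{ji}=F_{-j,-i}$. Thus $\operatorname{End}_{\mathfrak U}(M)$ is defined by a system of linear equations whose value at $q=1$ defines $\bar Z$. Hence
$$\dim_K\operatorname{End}_{\mathfrak U}(M)\le\dim_{\mathbb C}\bar Z.$$

Together with Proposition 7, these inequalities give
$$\dim\rho(B)\le\dim\operatorname{End}_{\mathfrak U}(M)\le\dim\bar Z\le\dim\bar B\le\dim\rho(B).$$
So equality holds throughout. Therefore $\rho$ is surjective for every $n$, and its image has dimension $\dim G$.

If $n\ge r+s$, then (12) and Proposition 5 give
$$\dim\rho(B)=2^{r+s}(r+s)!\ge\dim B.$$
So $\rho$ is an isomorphism. ∎

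**Remark.** Since $B$ does not depend on $n$, the proof also gives $\dim B=2^{r+s}(r+s)!$, which is [BGJKW, Corollary 3.25]. It follows that, for any $n$, the map $\rho$ is injective exactly when $\dim G=2^{r+s}(r+s)!$. Equivalently, the Sergeev algebra acts faithfully on $(\mathbb C^{n|n})^{\otimes(r+s)}$.
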